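# A one-page proof of the exponential Ramsey bound for semi-algebraic colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Pach and Suk proved that if the edges of a complete graph are covered by $m$ semi-algebraic $K_p$-free graphs of bounded complexity, with $p$ fixed, then it has $2^{O(m)}$ vertices. We give a short proof from first principles. We take the most frequent colors, greedily choose a few neighborhoods in each, and apply induction to the cells of the resulting Venn diagram. The proof needs no cutting lemma, packing lemma or iterated reduction of color lists.

## 1. Introduction

An *$m$-coloring* of a finite set $V$ is a sequence of graphs $E_1,\dots,E_m\subseteq\binom V2$ whose union is $\binom V2$. An edge may have several colors.

Let $V\subset\mathbb R^d$ be finite and linearly ordered. A graph $E\subseteq\binom V2$ is *semi-algebraic of complexity at most $t$* if there are real polynomials $g_1,\dots,g_t$ in $2d$ variables, of degree at most $t$, and a Boolean formula $\Phi$ such that, whenever $u$ precedes $v$,
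$$uv\in E\iff \Phi\big(g_1(u,v)\ge0,\dots,g_t(u,v)\ge 0\big)=1.$$
Let $R_{d,t}(p;m)$ be the least $n$ such that every $m$-coloring of $n$ points of $\mathbb R^d$ by such graphs contains a monochromatic $K_p$.

**Theorem 1** (Fox, Pach and Suk [1]). *For fixed $d,t\ge1$ and $p\ge3$, we have $R_{d,t}(p;m)=2^{O(m)}$.*

### Previous results

Whether multicolor Ramsey numbers grow only exponentially in $m$ is a question that goes back to Schur and Erdős. For unrestricted colorings the answer is negative: OpenAI recently proved a superexponential lower bound for triangles (see Steiner [4] for an account and an extension).

For semi-algebraic colorings, Suk [3] proved $R_{d,t}(3;m)=2^{O(m\log\log m)}$. He also gave an exponential lower bound for large fixed $t$, so Theorem 1 is tight up to the constant in the exponent.

I know of two proofs of Theorem 1, both by Fox, Pach and Suk.

- The original proof [1] uses the cutting lemma for algebraic surfaces of Chazelle, Edelsbrunner, Guibas and Sharir.
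- The later proof [2] covers all colorings of bounded VC-dimension. It uses Haussler's packing lemma, and reaches the semi-algebraic case through the Milnor–Thom theorem.

Both proofs give each vertex a list of colors. Within each inductive step, they shrink the lists from size $m$ to about $\log m$, then $\log\log m$, and so on, for about $\log^* m$ rounds. Each round builds a new partition, treats its small and large parts separately, and bounds four types of exceptional edges.

### What is new

The contribution of this note is the proof. It dispenses with the partition theorems, the lists, the rounds and the exceptional edges, and it relies on no cited result. It gives the explicit bound
$$R_{d,t}(p;m)\le 2^{32b(p-2)m}+1,$$
where $b$ depends only on $d$ and $t$. It also yields the off-diagonal version in [1] and the main theorem of [2].

The new idea is to rank the colors by their total number of edges. For some $j$, there are $j$ colors of density $\Omega(j^{-3/2})$. A graph of density $\mu$ must touch an $\Omega(\sqrt\mu)$ fraction of the vertices, so the average vertex meets $\Omega(j\cdot j^{-3/4})=\Omega(j^{1/4})$ of these colors. A greedy choice of $O(j^2)$ neighborhoods already witnesses this. Splitting the vertex set along these neighborhoods costs a factor polynomial in $j$, while the induction gains a factor exponential in $j^{1/4}$.

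From [1, 2] I keep the induction parameter, a sum of clique sizes, and the observation that it drops by $h$ inside neighborhoods of $h$ different colors. The cell count in Section 3 is standard (compare [5, Chapters 6 and 10]) and is proved here for completeness.

## 2. The main argument

Given an $m$-coloring of $V$, a *neighborhood* is a set
$$N_k(v)=\{x\in V\setminus\{v\}: vx\in E_k\}.$$
Any collection of neighborhoods cuts $V$ into nonempty *cells*: two vertices are in the same cell if they belong to exactly the same members of the collection.

For nonempty $W\subseteq V$, let $\omega_k(W)\ge1$ be the size of a largest clique of color $k$ in $W$, and put
$$s(W)=\sum_{k=1}^m\big(\omega_k(W)-1\big).$$

**Theorem 2.** *Let $b\ge1$ and $C=2^{32b}$. Suppose that a nonempty finite set $V$ has an $m$-coloring in which, for every $r\ge1$, any $r$ neighborhoods cut $V$ into at most $(2r)^b$ cells. Then $|V|\le C^{s(V)}$.*

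*Proof.* The hypothesis is inherited by nonempty subsets of $V$, so we use induction on $n=|V|$. The case $n=1$ is trivial. Let $n\ge2$.

**Step 1: choose the colors.** Number the colors so that $|E_1|\ge\dots\ge|E_m|$. Since $\sum_j|E_j|\ge\binom n2\ge n^2/4$ and $\sum_{j\ge1}j^{-3/2}<4$, some $j$ satisfies $|E_j|\ge j^{-3/2}n^2/16$. Fix this $j$ and put $\alpha=j^{-3/4}/4$. Then
$$|E_k|\ge\alpha^2n^2\qquad\text{for all }k\le j.$$

**Step 2: choose the neighborhoods.** For each $k\le j$ we find at most $8j$ nonempty neighborhoods of color $k$ whose union $A_k$ has at least $\alpha n$ vertices.

Start with $A_k=\emptyset$. As long as $|A_k|<\alpha n$, fewer than $\alpha^2n^2/2$ edges lie inside $A_k$. Every other edge of $E_k$ has an end outside $A_k$, so
$$\sum_{v\in V}|N_k(v)\setminus A_k|\ge\alpha^2n^2/2.$$
Hence some $N_k(v)$ contains at least $\alpha^2n/2$ vertices outside $A_k$, and we add it to $A_k$. The process stops after at most $\lceil2/\alpha\rceil\le 8j$ steps.

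**Step 3: count the cells.** We have chosen at most $8j^2$ neighborhoods in all. They cut $V$ into $Q\le(4j)^{2b}$ cells. Each cell is a proper subset of $V$, because a chosen $N_k(v)$ is nonempty and omits $v$.

For $x\in V$, let $W_x$ be the cell containing $x$, and let $h(x)$ be the number of $k\le j$ with $x\in A_k$. By Step 2, the average of $h(x)$ over $V$ is at least $j\alpha=j^{1/4}/4$.

If $x\in A_k$, then $W_x$ lies inside a chosen neighborhood $N_k(v)$. The vertex $v$ extends every clique of color $k$ in $W_x$, so $\omega_k(W_x)\le\omega_k(V)-1$. Therefore $s(W_x)\le s(V)-h(x)$, and induction gives $|W_x|\le C^{s(V)-h(x)}$. By the AM–GM inequality,
$$Q=\sum_{x\in V}\frac1{|W_x|}\ \ge\ \sum_{x\in V}C^{\,h(x)-s(V)}\ \ge\ n\,C^{\,j^{1/4}/4-s(V)}.$$

Finally, the inequality $\sqrt2\,u\le2^u$ with $u=j^{1/4}$ gives $4j\le 2^{4j^{1/4}}$. Thus $Q\le(4j)^{2b}\le C^{\,j^{1/4}/4}$. Comparing the two bounds on $Q$ gives $n\le C^{s(V)}$. ∎

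## 3. Semi-algebraic colorings have few cells

**Lemma 3.** *There is $b=b(d,t)\ge1$ such that, in any coloring of $V\subset\mathbb R^d$ by semi-algebraic graphs of complexity at most $t$, any $r\ge1$ neighborhoods cut $V$ into at most $(2r)^b$ cells.*

*Proof.* Let $f(L,D)$ be the maximum number of sign vectors in $\{-,0,+\}^L$ attained by $L$ affine functions on $\mathbb R^D$. Clearly $f(0,D)=f(L,0)=1$.

For $L,D\ge1$, each sign vector of the first $L-1$ functions is attained on a convex region. The last function splits this region into at most three parts. If it splits the region at all, then its zero set is a hyperplane that meets the region. Hence
$$f(L,D)\le f(L-1,D)+2f(L-1,D-1),$$
and induction gives $f(L,D)\le(2L+1)^D$.

Now consider $N_{k_1}(v_1),\dots,N_{k_r}(v_r)$. The cell of $x\in V$ is determined by:

- whether $x$ precedes, equals or follows each $v_i$, for which there are at most $2r+1$ possibilities in total;
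- the signs of the $2tr$ polynomials $g(v_i,x)$ and $g(x,v_i)$, where $1\le i\le r$ and $g$ ranges over the polynomials defining $E_{k_i}$.

Each of these polynomials is a linear function of the $D=\binom{d+t}{t}$ monomials of degree at most $t$ in $x$. So the number of cells is at most
$$(2r+1)(4tr+1)^D\le(5tr)^{D+1}\le(2r)^b,\qquad\text{where } b=(D+1)\log_2(5t).\qquad∎$$

*Proof of Theorem 1.* If there is no monochromatic $K_p$, then $s(V)\le(p-2)m$. By Lemma 3 and Theorem 2, $|V|\le2^{32b(p-2)m}$. Hence
$$R_{d,t}(p;m)\le2^{32b(p-2)m}+1.\qquad∎$$

## 4. Two further consequences

**Off-diagonal Ramsey numbers.** Let $p_1,\dots,p_m\ge2$. If a semi-algebraic coloring has no $K_{p_k}$ of color $k$ for any $k$, then Lemma 3 and Theorem 2 give
$$|V|\le2^{32b\sum_k(p_k-2)}.$$
This recovers [1, Theorem 3.1]. The constant there depends on $\max_k p_k$, whereas here it depends only on $d$ and $t$.

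**Bounded VC-dimension.** A coloring has *dual VC-dimension at most $\delta$* if no $\delta+1$ neighborhoods cut $V$ into $2^{\delta+1}$ cells. By the Sauer–Shelah lemma [5, Section 10.2], any $r\ge1$ neighborhoods then cut $V$ into at most $\sum_{i\le\delta}\binom ri\le(2r)^\delta$ cells. For $\delta\ge1$, Theorem 2 shows that such a coloring with no monochromatic $K_p$ has at most
$$2^{32\delta(p-2)m}$$
vertices. This is the main theorem of [2], with an explicit constant.
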